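\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\pt}{\mathrm{pt}}
\renewcommand{\d}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short reconstruction of the Welschinger invariants of blowups of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Horev and Solomon that the open WDVV equations reconstruct all Welschinger invariants of all real blowups of the projective plane. The invariants of one homology class are collected in a polynomial in two variables. A single open WDVV equation prescribes the images of this polynomial under three elementary differential operators, and these operators have no common kernel outside a finite list of classes.
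\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Welschinger invariants of $\CP^2_{r,s}$, the real surface obtained from the projective plane by blowing up $r$ real points and $s$ conjugate pairs of points. We place no restriction on $r$, on $s$, or on the number of non-real point constraints.

Over the complex numbers, the WDVV equations determine the counts of rational curves in the plane, by Kontsevich and Manin~\cite{KM}, and in its blowups, by G\"ottsche and Pandharipande~\cite{GP}. Welschinger~\cite{W} discovered that real rational curves also have invariant counts, provided they are taken with suitable signs. Solomon interpreted these counts as open Gromov-Witten invariants~\cite{S1} and found two open WDVV equations for them~\cite{S2}. A proof of the resulting relations was published by Chen~\cite{C}; see also~\cite{CZ}. Our aim is a simpler proof of the following result of Horev and Solomon~\cite[Theorem 1.1]{HS}.

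\begin{thm}\label{main}
For all $r,s\geq 0$, every Welschinger invariant of $\CP^2_{r,s}$, with any mixture of real and conjugate point constraints, can be computed recursively from
\begin{itemize}
\item the open Kontsevich-Manin axioms (Subsection~\ref{potentials}),
\item the open WDVV equations, of which only \eqref{wdvv} is needed,
\item the closed Gromov-Witten invariants of the underlying complex surface, and
\item the $2r+2$ initial values of Lemma~\ref{initial}.
\end{itemize}
\end{thm}

As in~\cite{HS}, it is understood that invariants vanish in classes containing no curves. We need this only for classes whose closed invariant is zero. Sections~\ref{blowups}--\ref{sec:potentials} fix notation and recall the four inputs. The argument itself consists of Lemmas~\ref{leading} and~\ref{kernel}, and it yields an explicit algorithm, which we run on a few examples in Section~\ref{examples}.

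We know of two earlier proofs. Horev and Solomon derive seven relations from the two open WDVV equations and choose among them according to the multiplicities and the numbers of real and non-real constraints. Chen and Zinger~\cite[Sections 3 and 5]{CZ} use three recursions for the plane, two more for its blowups, and geometric identities comparing the invariants of different blowups. Here one induction treats all classes and all constraints together, on one fixed surface. It also requires $s$ fewer initial values than~\cite{HS}. Other methods of computation, for del Pezzo surfaces, can be found in~\cite{B,IKS}.

We borrow from Solomon~\cite{S2} the device of extracting an invariant of class $B$ from an equation in class $B+L$, where $L$ is the class of a line. Both earlier proofs use it too. Of the three relations in Lemma~\ref{leading}, the first is (OGW2) of~\cite{HS}, and the third is a form of (OGW5) of~\cite{HS} and of $(\tau_{r,s}1a)$ of~\cite{CZ}. The simplification comes from adding the second, in which a point class is inserted in the same equation, and solving the three simultaneously. It is natural that one equation should suffice, since it is known to imply the other when the open potential is nonlinear in the boundary variable~\cite{A,PS}. We do not use that fact.

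\section{Real blowups of the projective plane}\label{blowups}

\subsection{Homology classes}

Let $X=\CP^2_{r,s}$, with a K\"ahler form for which complex conjugation $\phi$ is anti-symplectic. The group $H_2(X;\Z)$ has a basis consisting of the line class $L$ and the exceptional classes $E_1,\ldots,E_{r+2s}$, the first $r$ of which lie over the real points. Write $\bar A=-\phi_*A$. This involution fixes $L,E_1,\ldots,E_r$ and exchanges the other $E_i$ in pairs. A class is \emph{real} if $\bar A=A$. For
\[
A=dL-\sum_i m_iE_i
\]
we put
\[
d(A)=d,\qquad c_1(A)=3d-\sum_i m_i,\qquad |A|=d+\sum_i m_i,
\]
and call $d$ the \emph{degree} of $A$. We call $A$ \emph{positive} if $d\geq1$ and all $m_i\geq0$. The function $|\cdot|$ is additive, and a positive class has $|A|\geq1$, with equality only for $A=L$.

\subsection{Closed invariants and Welschinger invariants}

We recall the definitions from~\cite[Section 2.1]{W}. Suppose $c_1(A)\geq1$. Choose $k$ real points and $l$ pairs of conjugate points, with $k+2l=c_1(A)-1$, and a generic tame almost complex structure $J$ with $\phi^*J=-J$. Finitely many rational $J$-holomorphic curves of class $A$ pass through the points. They are irreducible and nodal, with $\frac12(A\cdot A-c_1(A)+2)$ nodes each, and their number is the closed Gromov-Witten invariant $N_A$. The \emph{Welschinger invariant} $W_{A,l}$ counts the real curves among them, each with sign $(-1)^{\delta}$, where $\delta$ is the number of its isolated real nodes. It does not depend on the choices made, and it vanishes unless $A$ is real.

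If $c_1(A)\leq0$, we set $N_A=W_{A,l}=0$. The numbers $N_A$ are computed in~\cite[Section 3]{GP}. In particular, $N_{E_i}=N_L=N_{L-E_i}=1$.

\section{Vanishing invariants and initial calculations}

The first lemma is standard; compare~\cite[(P1), (P2)]{GP} and~\cite[Lemma 5.1]{HS}.

\begin{lem}\label{vanishing}
Unless $A$ is positive or one of the $E_i$, we have $N_A=0$ and $W_{A,l}=0$ for all $l$.
\end{lem}

\begin{proof}
By definition $|W_{A,l}|\leq N_A$. Suppose $N_A\neq0$ and $A$ is none of the $E_i$. For generic $J$, the classes $A$ and $E_i$ contain distinct irreducible $J$-holomorphic curves. Positivity of intersections gives $m_i=A\cdot E_i\geq0$ for all $i$, and then $c_1(A)\geq1$ forces $d\geq1$.
\end{proof}

Since $\sum_i m_i<3d$, only finitely many classes of each degree have a nonzero invariant.

\begin{lem}\label{initial}
We have $W_{L,0}=W_{L,1}=1$, and $W_{E_i,0}=W_{L-E_i,0}=1$ for $1\leq i\leq r$.
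\end{lem}

\begin{proof}
In each case exactly one curve passes through the points. Being unique, it is real, and by the formula for the number of nodes it has none.
\end{proof}

\section{Gromov-Witten potentials}\label{sec:potentials}

\subsection{The axioms and the form of the potentials}\label{potentials}

We label the degree of an open invariant by its double, a real class $B$. The open Kontsevich-Manin axioms~\cite{S2,HS} say the following. The invariants are symmetric in the interior constraints and vanish unless the dimension condition holds. A divisor constraint $b$ can be removed at the cost of a factor $\frac12 b\cdot B$. The only nonzero invariant with the unit as a constraint has $B=0$, one boundary point and no further constraints, and it equals $1$.

These rules leave only the invariants with $l$ interior and $k$ boundary point constraints, where $k+2l=c_1(B)-1$. Those equal $\pm2^{1-l}W_{B,l}$ by~\cite{S1}. Thus the divisor variables enter the open potential only through exponentials, which we write as formal symbols $q^B$ with $q^Bq^{C}=q^{B+C}$. The same is true of the closed potential. Up to normalization and the classical terms, the two potentials are
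\[
\Omega=\sum_{B\text{ real}}P_B\,q^B,\qquad \Phi=\sum_{C\text{ real}}Q_C\,q^C,
\]
where
\[
P_B=\sum_{k+2l=c_1(B)-1}W_{B,l}\,\frac{u^k}{k!}\frac{t^l}{l!},\qquad
Q_C=\frac18\sum_{\substack{A+\bar A=C\\ c_1(A)\geq 1}}(-1)^{A\cdot\bar A}N_A\,\frac{(2t)^{c_1(A)-1}}{(c_1(A)-1)!}.
\]
Both series have finitely many terms in each degree and none in negative degree, so their products are defined.

Give $u$ weight $1$ and $t$ weight $2$. Then $P_B$ is homogeneous of weight $c_1(B)-1$. The polynomials $Q_C$ are known from the closed invariants, and $Q_L=0$ because $A+\bar A$ has even degree. Lemma~\ref{initial} reads
\begin{equation}\label{init}
P_L=\frac{u^2}{2}+t,\qquad P_{E_i}=1,\qquad P_{L-E_i}=u\qquad(1\leq i\leq r).
\end{equation}

\subsection{The open WDVV equation}

For a real class $b$, let $\d_b$ be the derivation that multiplies the coefficient of $q^B$ by $b\cdot B$. We also allow $b$ to be the point class $\pt$, in which case $\d_b=\d_t$ and $L\cdot b=0$. Subscripts on $\Omega$ and $\Phi$ denote derivatives. Define a bilinear pairing by
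\[
\langle fq^C,gq^B\rangle=(C\cdot B)\,fg\,q^{B+C},\qquad f,g\in\Q[u,t].
\]
We use the second open WDVV equation, with one of its two insertions equal to $L$.

\begin{thm}[Solomon~\cite{S2}, Chen~\cite{C}]
If $b$ is a real class or the point class, then
\begin{equation}\label{wdvv}
(L\cdot b)\,\Omega_{tu}+\Phi_{Lbt}+\langle\Phi_{Lb},\Omega_u\rangle
+\Omega_{Lb}\,\Omega_{uu}-\Omega_{Lu}\,\Omega_{bu}=0.
\end{equation}
\end{thm}

\subsection{Comparison of conventions}

The sign conventions for disc invariants vary between sources (see~\cite[Section 1.1]{C}), so we have normalized everything by Welschinger's numbers. This subsection only serves to locate \eqref{wdvv} in the literature.

In the notation of~\cite{HS}, the function $\chi=\varepsilon\cdot(-1)^{s_{\mathfrak p}}$ is multiplicative in the class and satisfies $\chi(A+\bar A)=(-1)^{A\cdot\bar A}$. Put $t=w_m/2$ and $q^B=\chi(B)\,T^{\omega(B)/2}e^{\delta_w(B)/2}$. The open potential of~\cite{HS} becomes $w_0u+2\Omega$, the closed one becomes its classical cubic plus $8\Phi$, and \eqref{wdvv} is~\cite[Theorem 2.7(2)]{HS} with $a=1$.

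Chen's relations are written in terms of Welschinger's numbers in~\cite[Theorem~1]{CZ}. For a real class $b$, the coefficients of \eqref{wdvv} are the first relation there, with $H_1=L$ and $H_2=b$. To match the signs, note that $c_1(A)+\frac12(A+\bar A)^2\equiv A\cdot\bar A$ modulo~$2$. The second relation there, with $H_1=H_2=L$, is the vanishing of
\[
F=\Omega_{tt}+\langle\Phi_{LL},\Omega_t\rangle-\langle\Phi_{Lt},\Omega_L\rangle
+\Omega_{LL}\Omega_{tu}-\Omega_{Lt}\Omega_{Lu}.
\]
If $G_b$ denotes the left side of \eqref{wdvv}, the Leibniz rule gives $\d_LG_{\pt}=\d_tG_L-\d_uF=0$. All terms of $G_{\pt}$ have positive degree, so $G_{\pt}=0$. Thus the case $b=\pt$ is also covered by~\cite{C,CZ}.

\section{Application of the open WDVV equation}

In \eqref{wdvv}, each $\Phi$ is differentiated by $\d_L$, and each $\Omega$ by $\d_L$ or $\d_u$. By Lemma~\ref{vanishing}, this kills the terms of all classes that are not positive. So for a positive real class $C$, the coefficient of $q^C$ in \eqref{wdvv} is
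\begin{multline}\label{coef}
(L\cdot b)\,\d_t\d_uP_C+d(C)\,\d_t\d_bQ_C
+\sum_{B_1+B_2=C}d(B_1)\Big[(B_1\cdot B_2)(\d_bQ_{B_1})(\d_uP_{B_2})\\
+(\d_bP_{B_1})(\d_u^2P_{B_2})-(\d_uP_{B_1})(\d_u\d_bP_{B_2})\Big]=0.
\end{multline}
The sum is finite and runs over positive real classes. When $b$ is a real class, $\d_b$ multiplies $P_B$ and $Q_B$ by $b\cdot B$.

Fix a positive real class $B=dL-\sum_i m_iE_i$, and let $\nu=\sum_i m_i^2$. Define three operators on polynomials $f(u,t)$ by
\[
D_1f=f_{tu},\qquad D_2f=d\,f_t+f_{uu}-u\,f_{tu},\qquad D_3f=\nu\,(d\,f-u\,f_u).
\]

\begin{lem}\label{leading}
If $B\neq L$, then \eqref{coef} expresses $D_1P_B$, $D_2P_B$ and $D_3P_B$ in terms of the closed invariants and the polynomials $P_{B'}$ of positive classes with $|B'|<|B|$.
\end{lem}

\begin{proof}
Take $C=B$ and $b=L$. The first term of \eqref{coef} is $D_1P_B$, and in the sum $|B_1|,|B_2|<|B|$.

Next take $C=B+L$ and any $b$ with $L\cdot b=0$. The first term vanishes. In the sum $|B_1|+|B_2|=|B|+1$, so $|B_1|,|B_2|<|B|$ except for the two pairs $(B,L)$ and $(L,B)$. Since $P_L=u^2/2+t$ and $Q_L=0$, the terms of these two summands that involve $P_B$ add up to
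\[
d\,\d_bP_B+(\d_bP_L)\,\d_u^2P_B-u\,\d_u\d_bP_B.
\]
For $b=\pt$ we have $\d_bP_L=1$, and this is $D_2P_B$. For the real class $b=dL-B$ we have $b\cdot L=0$ and $b\cdot B=\nu$, and it is $D_3P_B$.
\end{proof}

\section{Proof of recursion}

\begin{lem}\label{kernel}
If a nonzero polynomial $f$, homogeneous of weight $c_1(B)-1$, satisfies $D_1f=D_2f=D_3f=0$, then $B=L$ or $B=L-E_i$ with $i\leq r$.
\end{lem}

\begin{proof}
The first two equations say that $f_{tu}=0$ and $d\,f_t+f_{uu}=0$. Differentiating the latter gives $f_{tt}=f_{uuu}=0$. Hence $f$ is a multiple of one of
\[
1,\qquad u,\qquad d\,u^2-2t,
\]
and $c_1(B)\leq3$. If $\nu=0$, then $B=dL$, so $B=L$. If $\nu\neq0$, the third equation says that $uf_u=d\,f$. As $d\geq 1$, this leaves only a multiple of $u$, with $d=1$. Then $c_1(B)=2$, so $B=L-E_i$, and $i\leq r$ because $B$ is real.
\end{proof}

\begin{thm}\label{recursion}
The polynomials $P_B$ of all positive real classes $B$ are determined recursively by the relations \eqref{coef}, the closed invariants, and the values \eqref{init}.
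\end{thm}

\begin{proof}
We use induction on $|B|$. If $B$ is $L$ or $L-E_i$, then $P_B$ is given by \eqref{init}. Otherwise, Lemma~\ref{leading} and the induction hypothesis give the polynomials $R_j=D_jP_B$ for $j=1,2,3$. By Lemma~\ref{kernel}, $P_B$ is the only solution of weight $c_1(B)-1$ of the linear system $D_jf=R_j$.
\end{proof}

By Lemma~\ref{vanishing}, the only other classes with nonzero Welschinger invariants are $E_1,\ldots,E_r$, and these are covered by \eqref{init}. This proves Theorem~\ref{main}.

\section{Example computations}\label{examples}

In practice the linear system is solved by inspection. Put $S=R_2+uR_1$. Then
\[
\d_t\d_uP_B=R_1,\qquad \d_u^3P_B=\d_uS-d\,R_1,\qquad d\,\d_t^2P_B=\d_tS-\d_uR_1,
\]
which gives every coefficient of $P_B$ when $c_1(B)\geq4$. When $c_1(B)\leq3$, we have $\nu\neq0$, and $R_3$ gives the coefficients of all monomials $u^kt^l$ with $k\neq d$. The one remaining case is $d=k=2$, where $W_{B,0}=R_2-2W_{B,1}$.

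\subsection{Lines through two blown-up points}

Let $B=L-E_i-E_j$ be real, with $i\neq j$, so that $D_3P_B=2W_{B,0}$. We use \eqref{coef} with $C=B+L$ and $b=E_i+E_j$. If $i,j\leq r$, then $Q_C=0$, and the two splittings of $C$ into $L-E_i$ and $L-E_j$ contribute $-1$ each. If $E_j=\bar E_i$, there are no such splittings into real classes, but $Q_C=-t/2$ contributes $-2$. In both cases $W_{B,0}=1$. The second case is among the initial values in~\cite{HS}.

\subsection{Plane conics and cubics}

Let $r=s=0$. From $N_L=N_{2L}=1$ we get $Q_{2L}=-t^2/4$ and $Q_{4L}=t^5/30$. For $B=2L$, relation \eqref{coef} gives $R_1=u^2/2+t$ and $R_2=2ut$, so
\[
P_{2L}=\frac{u^5}{120}+\frac{u^3t}{6}+\frac{ut^2}{2}.
\]
That is, all three invariants of conics equal $1$. For $B=3L$ it gives
\[
R_1=\frac{u^5}{20}+\frac{2u^3t}{3}+ut^2,\qquad
R_2=-\frac{u^6}{72}+\frac{u^4t}{12}+\frac{3u^2t^2}{2}+\frac{t^3}{3}.
\]
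Solving, we recover the known values $W_{3L,l}=8,6,4,2,0$ for $l=0,1,2,3,4$.

\end{document}
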